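\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cC}{\mathcal C}
\newcommand{\en}{\mathbb N}
\newcommand{\er}{\mathbb R}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\operatorname{free-dim}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\baselineskip=17pt

\title[Marde\v{s}i\'c conjecture and isomorphic embeddings]{Marde\v{s}i\'c conjecture and isomorphic embeddings\\ of spaces of continuous functions}
\author{Claude}
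\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 46E15, 54F05; secondary 05D10, 06E15.}
\keywords{Compact line, free dimension, isomorphic embedding, distortion.}

\begin{abstract}
Let $L_1,\ldots,L_d$ be compact lines, let $K_1,\ldots,K_d$ be nonmetrizable compacta and let $K_0$ be an infinite compactum. We prove that an isomorphic embedding
\[ C(K_0\times K_1\times\dots\times K_d)\to C(L_1\times\dots\times L_d)\]
is never positive and has distortion at least $3$, the constant being optimal. This strengthens the theorem of Mart\'{\i}nez-Cervantes and Plebanek which settled the Marde\v{s}i\'c conjecture.

If, moreover, $K_1,\ldots,K_d$ are compact lines and $K_0$ has infinite height, then there is no such embedding at all. It follows that the number of nonmetrizable factors in a finite product $K$ of compact lines is an isomorphic invariant of $C(K)$. This answers two questions from \cite{Kor}.
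\end{abstract}

\maketitle

\section{Introduction}\label{i}

By the classical theorem of Miljutin \cite{Mil}, the Banach spaces $C([0,1])$ and $C([0,1]^2)$ are isomorphic, so the linear structure of $C(K)$ does not record the number of factors in a metrizable product $K$. Nonmetrizable products are far more rigid, at least topologically. Extending results of Treybig \cite{Trey}, Ward, Marde\v{s}i\'c and Avil\'es \cite{Avil}, Mart\'{\i}nez-Cervantes and Plebanek \cite{MCP} proved the following statement, conjectured by Marde\v{s}i\'c \cite{Mard}. Here a {\em compact line} is a linearly ordered compact space.

\begin{theorem}[\cite{MCP}]\label{i:1}
Let $L$ be a product of $d$ compact lines and let $K$ be a product of $d+s$ infinite compacta, where $d,s\ge 1$. If $K$ is a continuous image of $L$, then at least $s+1$ factors of $K$ are metrizable.
\end{theorem}

Variants for countably compact spaces were studied by Ishiu \cite{Ish}. In another direction, a continuous surjection $L\to K$ induces a positive isometric embedding $C(K)\to C(L)$, and one may ask whether an isomorphic embedding is enough. Korpalski \cite[Section 1]{Kor} asked, for products $K$ and $L$ of $n$ and $k<n$ nonmetrizable compact lines, whether $C(K)$ can be isomorphic to $C(L)$, to a subspace of $C(L)$, or to a quotient of $C(L)$. Michalak \cite{Mic} had shown that none of this happens if the lines are separable, and Korpalski proved the same for lines of uncountable character, using a derivative of Banach spaces that goes back to Semadeni and Pe\l czy\'nski (see also \cite{Can}). These results leave out the nonseparable first countable lines, such as those of Aronszajn or Suslin type.

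In this paper we prove two linear versions of Theorem \ref{i:1}. The first keeps its assumptions on the factors and its conclusion. Recall that the {\em distortion} of an isomorphic embedding $T$ is $\|T\|\cdot\|T^{-1}\|$, and that $T$ is {\em positive} if $Tf\ge 0$ whenever $f\ge 0$.

\begin{theorem}\label{i:2}
Let $L$ be a product of $d$ compact lines and let $K$ be a product of $d+s$ infinite compacta, where $d,s\ge 1$. Suppose that there is an isomorphic embedding $C(K)\to C(L)$ which is positive or has distortion less than $3$. Then at least $s+1$ factors of $K$ are metrizable.
\end{theorem}

For distortion less than $2$ this can be deduced from \cite{MCP}, since $K$ is then a continuous image of a closed subspace of $L$ by a theorem of Jarosz \cite{Jar}. The constant $3$ is optimal for every $d$, see Remark \ref{s:5}. Our second result puts no restriction on the embedding. We say that a compactum has {\em infinite height} if all its Cantor--Bendixson derivatives of finite order are nonempty.

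\begin{theorem}\label{i:3}
Let $d\ge 1$, let $K_1,\ldots,K_d$ be nonmetrizable compact lines and let $K_0$ be a compactum of infinite height. Then $C(K_0\times K_1\times\dots\times K_d)$ does not embed isomorphically into $C(L)$ for any product $L$ of $d$ compact lines.
\end{theorem}

The factors $K_1,\ldots,K_d$ may in fact be taken from a much larger class, which contains all nonmetrizable compacta that are homogeneous or perfectly normal. For metrizable $K_0$ the assumption on the height is necessary. Theorem \ref{i:3} answers Korpalski's questions on isomorphisms and on subspaces for all compact lines, see Corollary \ref{l:2}. We do not settle the question on quotients.

Our arguments rely on the free dimension introduced in \cite{MCP}. To outline them, take $d=1$ and an embedding $T:C(K_0\times K_1)\to C(L)$. In Section \ref{t} we show that, given two suitable sequences in $C(L)$, one can select finitely many terms of each so that at every point of $L$ one of the two selections is almost constant. This gives functions $\varphi_0\in C(K_0)$ and $\varphi_1\in C(K_1)$, with maxima close to $1$, such that each measure $T^*\delta_z$ almost annihilates one of them. In Section \ref{s} we make these functions almost nonnegative, which leads to Theorem \ref{i:2}. In Section \ref{a} we instead repeat the selection $N$ times, in smaller and smaller boxes, and conclude that the distortion is at least $N+1$. Section \ref{l} contains the applications to compact lines and Boolean algebras.

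Several ideas are borrowed. The final count in Lemma \ref{t:4} and the pairs of points in Lemma \ref{a:3} come from \cite[Section 3]{MCP}. Lemmas \ref{t:4} and \ref{s:3} are analytic relatives of the model-theoretic facts that VC density bounds dp-rank and the alternation of indiscernible sequences, see \cite{GH,KOU}. The limit patterns of Section \ref{s} are obtained in the same way as the spreading models of Brunel and Sucheston \cite{BS}. Bounding distortion by means of nested bump functions around points of successive derivatives is a familiar technique, cf.\ \cite{Gor,RS}.

\section{Free dimension and sequences of functions}\label{t}

All compacta are Hausdorff and all Banach spaces are real. For sets of ordinals, $A<B$ means that every element of $A$ is smaller than every element of $B$. We write $[A]^3$ for the family of three-element subsets of $A$.

\begin{definition}[\cite{MCP}]\label{t:1}
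Let $d\ge 1$. A compactum $Z$ satisfies $\fd(Z)\le d$ if there are a family $\fC$ of finite closed covers of $Z$ and a function $\chi:\fC\to\en$ such that
\begin{enumerate}[(i)]
\item every open cover of $Z$ is refined by a member of $\fC$;
\item any $\cC_1,\ldots,\cC_k\in\fC$ are refined by a single finite closed cover of size at most $(\chi(\cC_1)+\ldots+\chi(\cC_k))^d$.
\end{enumerate}
\end{definition}

By \cite[Section 2]{MCP}, a product of $d$ compact lines has free dimension $\le d$. Throughout Sections \ref{t}--\ref{a} we fix $d\ge 1$, a compactum $Z$ with $\fd(Z)\le d$, and $\fC$, $\chi$ as above.

\begin{definition}\label{t:2}
For $u\in C(Z)$ and $\eps>0$, let $\chi_\eps(u)$ be the least value of $\chi(\cC_1)+\ldots+\chi(\cC_k)$ over all finite lists $\cC_1,\ldots,\cC_k\in\fC$ such that $u$ has oscillation $\le\eps$ on every set $C_1\cap\ldots\cap C_k$ with $C_j\in\cC_j$.

A bounded sequence $(u_l)_l$ in $C(Z)$ is {\em $\eps$-tame} if $\sup_l\chi_\eps(u_l)<\infty$. It is {\em tame} if it is $\eps$-tame for every $\eps>0$.
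\end{definition}

Note that $\chi_\eps(u)$ is finite by \ref{t:1}(i). Concatenating lists of covers, we get the following.

\begin{lemma}\label{t:3}
Let $u_1,\ldots,u_n\in C(Z)$ and $\eps>0$.
\begin{enumerate}[(a)]
\item The space $Z$ is covered by at most $\big(\sum_j\chi_\eps(u_j)\big)^d$ sets on each of which every $u_j$ has oscillation $\le\eps$.
\item If $\|u-\sum_j t_ju_j\|\le\delta$ and $\eps'\ge\eps\sum_j|t_j|+2\delta$, then $\chi_{\eps'}(u)\le\sum_j\chi_\eps(u_j)$.
\end{enumerate}
\end{lemma}

The next lemma is our main tool. Observe that one of the sequences is only assumed to be bounded.

\begin{lemma}\label{t:4}
Let $k\ge d$ and let $(u^i_l)_l$, $i=0,\ldots,k$, be bounded sequences in $C(Z)$ which are $\eps$-tame for $i\ge 1$. Then for every $r$ there are $r$-element sets $A_0<A_1<\ldots<A_k$ of natural numbers such that, for every $z\in Z$, the inequality
\[\diam\{u^i_l(z): l\in A_i\}>3\eps\]
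holds for at most $d$ indices $i$.
\end{lemma}

\begin{proof}
Take $m$ such that $\chi_\eps(u^i_l)\le m$ for all $i\ge 1$ and all $l$, and fix $p\ge r$ with $p>(2km+1)^d$. Divide a bounded interval containing the values of all our functions into finitely many {\em cells} of length $\le\eps$.

Let $I\sub\{0,\ldots,k\}$ have $d+1$ elements. Call $z\in Z$ a {\em witness} for a system of pairs $(a_i<c_i)_{i\in I}$ if
\[|u^i_{a_i}(z)-u^i_{c_i}(z)|>3\eps\quad\mbox{for every } i\in I.\]
For each system that has a witness, select one. We color a system of triples $(a_i<b_i<c_i)_{0\le i\le k}$ by recording, for every $I$, whether $(a_i<c_i)_{i\in I}$ has a witness and, if it does, which cells contain the numbers $u^i_{b_i}(z)$, $i\in I$, where $z$ is the selected witness. The number $\kappa$ of colors is finite.

Take a finite $B_0\sub\en$ so large that every $\kappa$-coloring of $[B_0]^3$ has a homogeneous set of size $2p+1$. Then fix $n\ge p$ such that $n\ge\sum_{l\in B_0}\chi_\eps(u^0_l)$. Each choice of triples for $i=1,\ldots,k$ induces one of the finitely many $\kappa$-colorings of $[B_0]^3$. By the product Ramsey theorem \cite[Section 5.1]{GRS}, applied to $k$ sufficiently long consecutive intervals above $B_0$, there are sets $B_0<H_1<\ldots<H_k$, with $|H_i|=2n+1$, such that the induced coloring is the same for all choices from $[H_1]^3\times\dots\times[H_k]^3$. Let $H_0\sub B_0$ be homogeneous for that coloring, $|H_0|=2p+1$. Now the original coloring is constant on $[H_0]^3\times\dots\times[H_k]^3$.

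We claim that its value records no witness. Suppose that it records one for some $I$. Put $n_0=p$ and $n_i=n$ for $i\ge 1$, and enumerate
\[H_i=\{a_{i,n_i}<\ldots<a_{i,1}<b_i<c_{i,1}<\ldots<c_{i,n_i}\}.\]
For $s\in\prod_{i\in I}\{1,\ldots,n_i\}$ let $z_s$ be the selected witness for $(a_{i,s_i}<c_{i,s_i})_{i\in I}$. There are at least $pn^d$ such indices $s$.

Consider $s\ne t$, say $s_i<t_i$, and write $a=a_{i,s_i}$, $c=c_{i,s_i}$. Both $a$ and $c$ lie strictly between $a_{i,t_i}$ and $c_{i,t_i}$, so by homogeneity $u^i_a(z_t)$ and $u^i_c(z_t)$ belong to the same cell. On the other hand, $|u^i_a(z_s)-u^i_c(z_s)|>3\eps$. Hence one of the functions $u^i_a,u^i_c$ varies by more than $\eps$ between $z_s$ and $z_t$. Lemma \ref{t:3}(a), applied to all the functions $u^i_l$ with $l\in H_i\setminus\{b_i\}$, gives
\[pn^d\le(n+2nkm)^d=(2km+1)^dn^d,\]
contrary to the choice of $p$. This proves the claim.

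Let $A_i$ consist of $r$ elements of $H_i$, no two of them consecutive in $H_i$. By the claim, no system of pairs taken from $d+1$ of the sets $A_i$ has a witness, as required.
\end{proof}

\section{Free dimension and embeddings of small distortion}\label{s}

The aim of this section is to prove the following.

\begin{theorem}\label{s:1}
Let $K=K_0\times K_1\times\dots\times K_d$, where $K_0$ is an infinite compactum and $K_1,\ldots,K_d$ are nonmetrizable compacta. If $\fd(Z)\le d$ and $T:C(K)\to C(Z)$ is an isomorphic embedding, then $T$ is not positive and its distortion is at least $3$.
\end{theorem}

We need three auxiliary results concerning a single factor. In all of them $X$ is a nonmetrizable compactum and $S:C(X)\to C(Z)$ is a bounded operator with $\|Sf\|\ge\|f\|$ for every $f$.

\begin{lemma}\label{s:2}
There are continuous functions $f_l:X\to[0,1]$, $l\in\en$, such that
\begin{enumerate}[(a)]
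\item $\inf_{j\ne l}\|f_j-f_l\|>0$;
\item for all $k\ge 0$, all $l_1,\ldots,l_k$ and every continuous $\Theta:[0,1]^{k+1}\to\er$, the sequence $\big(S\Theta(f_{l_1},\ldots,f_{l_k},f_l)\big)_l$ is tame;
\item for every $k\ge 1$ the ranges of the maps $(f_{l_1},\ldots,f_{l_k}):X\to[0,1]^k$, where $l_1<\ldots<l_k$, converge in the Hausdorff metric to a compact set $P_k$ as $l_1\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B$ of continuous functions $X\to[0,1]$ is not separable. Let $\fM$ be a countable elementary submodel of a sufficiently large $H(\theta)$, containing $X$, $S$ and the map $(n,u)\mapsto\chi_{1/n}(u)$. Take $f\in B$ and a rational $\delta>0$ such that $\|f-g\|>\delta$ for all $g\in B\cap\fM$. Let $B_1,B_2,\ldots$ list the subsets of $B$ that belong to $\fM$ and contain $f$.

Choose recursively $f_l\in\fM\cap B_1\cap\ldots\cap B_l$ so that $\|f_l-f_j\|>\delta$ for $j<l$. This is possible by elementarity, since $f$ lies in $B_1\cap\ldots\cap B_l$ and satisfies these inequalities. Thus (a) holds.

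If $\Theta$ is a polynomial with rational coefficients and $n\in\en$, then the function
\[c:B\to\en,\quad c(g)=\chi_{1/n}\big(S\Theta(f_{l_1},\ldots,f_{l_k},g)\big),\]
belongs to $\fM$. Hence $\{g:c(g)=c(f)\}$ is one of the sets $B_j$, and $c(f_l)=c(f)$ for almost all $l$. This gives (b) for such polynomials. The general case follows by uniform approximation and Lemma \ref{t:3}(b).

Conditions (a) and (b) pass to subsequences. For all $k$ and $n$, the hyperspace of $[0,1]^k$ is a finite union of sets of diameter $\le 1/n$. The Ramsey theorem and a diagonal argument therefore give a subsequence satisfying (c).
\end{proof}

Fix such a sequence. We write finite sequences of numbers from $[0,1]$ as words, with $b^R$ standing for $b$ repeated $R$ times. Call a word a {\em pattern} if it belongs to some $P_k$. Patterns have the following properties.

\begin{enumerate}[(P1)]
\item For $j<k$, the projection onto any $j$ coordinates maps $P_k$ onto $P_j$.
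\item If $\Theta$ is continuous on $[0,1]^k$, then the maximum and the minimum of $\Theta(f_{l_1},\ldots,f_{l_k})$, where $l_1<\ldots<l_k$, tend to those of $\Theta|P_k$ as $l_1\to\infty$.
\item Let $F\sub[0,1]^j\times[0,1]\times[0,1]^{j'}$ be closed, where $j,j'\ge 0$. Suppose that for every $R$ there is a pattern $wb_1\ldots b_Rw'$ with $(w,b_s,w')\in F$ for all $s$. Then there is $(w,b,w')\in F$ such that $wb^Rw'$ is a pattern for every $R$.
\end{enumerate}

The first two are immediate from \ref{s:2}(c). For (P3), note that among $R^2$ numbers from $[0,1]$ there are $R$ within $1/R$ of each other. So by (P1) we may assume that $|b_s-b_1|\le 1/R$ in the $R$-th pattern. Any cluster point of the corresponding triples $(w,b_1,w')$ is then as required, by (P1) and the fact that the sets $P_k$ are closed.

A {\em change} in a word $w_1\ldots w_k$ is an index $s<k$ such that $w_s\ne w_{s+1}$.

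\begin{lemma}\label{s:3}
There is a common bound on the number of changes in all patterns.
\end{lemma}

\begin{proof}
Suppose that some pattern has at least $2k+1$ changes, where $k\ge d$. Using every second change and (P1), we get a pattern $a_0b_0\ldots a_kb_k$ with $a_i\ne b_i$ for all $i$. Take continuous $\Phi_i:[0,1]\to[0,1]$ with $\Phi_i(a_i)=0$ and $\Phi_i(b_i)=1$. By (P2) there is $n$ such that the function
\[g=\sum_{i=0}^k\big(\Phi_i(f_{j_i})-\Phi_i(f_{l_i})\big)\]
has norm at least $k$ whenever $n<l_0<j_0<\ldots<l_k<j_k$.

Apply Lemma \ref{t:4}, with $r=2$ and $\eps=1/(3k+3)$, to the tame sequences $(S\Phi_i(f_l))_{l>n}$. It gives indices as above such that, at every point of $Z$, all but at most $d$ summands of $Sg$ have modulus $\le 1/(k+1)$. The remaining ones have modulus $\le\|S\|$. Hence $k\le\|Sg\|\le d\|S\|+1$.
\end{proof}

\begin{lemma}\label{s:4}
For every $\eta>0$ there are $R\in\en$ and a sequence $(v_l)_l$ in $C(X)$ such that $(Sv_l)_l$ is tame and the following holds:

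$(*)$ whenever $l_1<\ldots<l_R<l$, the function $v_l-\frac1R\sum_{s=1}^Rv_{l_s}$ is within $3\eta$ of a nonnegative continuous function of norm one.
\end{lemma}

\begin{proof}
Say that a nonempty word $w=w_1\ldots w_k$ is {\em extendable} if there is $y\ne w_k$ such that $w\,w_k^R\,y$ is a pattern for every $R$.

Such words exist. Indeed, by \ref{s:2}(a) and (P2) there is a pattern $aa'$ with $a\ne a'$. By (P1) it can be prolonged to the left to a pattern of any length, so by (P3) there is $b$ such that $b^Raa'$ is a pattern for every $R$. One of $a,a'$ differs from $b$, and (P1) shows that the one-letter word $b$ is extendable.

By Lemma \ref{s:3} we can choose an extendable word $w=w_1\ldots w_k$ with the largest possible number of changes. Take $y$ as in the definition, and a continuous $\Phi:[0,1]\to[0,1]$ which vanishes on a neighborhood of $w_k$ and satisfies $\Phi(y)=1$. Let $U$ be a closed neighborhood of $w$ in $[0,1]^k$ so small that every $w'\in U$ has at least as many changes as $w$ and satisfies $\Phi(w'_k)=0$.

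We claim that for some $R_0$ there is no pattern $w'b_1\ldots b_{R_0}y'$ such that
\[w'\in U\quad\mbox{and}\quad\Phi(b_s)\ge\Phi(y')+\eta\mbox{ for all } s.\]
Otherwise (P3) gives $w'\in U$ and $b,y'$ such that $\Phi(b)\ge\Phi(y')+\eta$ and $w'b^Ry'$ is a pattern for every $R$. Then $b\ne y'$, so $w'b$ is extendable. Also $\Phi(b)>0$, so $b\ne w'_k$ and $w'b$ has more changes than $w$. This contradiction proves the claim.

Fix $R\ge R_0/\eta$ and a continuous $\Psi:[0,1]^k\to[0,1]$ vanishing outside $U$, with $\Psi(w)=1$. Put
\[\Theta(w',b_1,\ldots,b_R,y')=\Psi(w')\Big(\Phi(y')-\frac1R\sum_{s=1}^R\Phi(b_s)\Big).\]
Then $\Theta\le 1$, with equality at the pattern $w\,w_k^R\,y$. If $w'b_1\ldots b_Ry'$ is a pattern and $w'\in U$ then, by the claim and (P1), fewer than $R_0$ indices $s$ satisfy $\Phi(b_s)\ge\Phi(y')+\eta$. Hence $\Theta\ge-\eta-R_0/R\ge-2\eta$ on $P_{k+R+1}$.

Now take a large $n$ and define
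\[v_l=\Psi(f_{n+1},\ldots,f_{n+k})\cdot\Phi(f_{n+k+l}).\]
The sequence $(Sv_l)_l$ is tame by \ref{s:2}(b). If $n$ is large enough then, by (P2), every function $\varphi=v_l-\frac1R\sum_sv_{l_s}$ as in $(*)$ satisfies $-3\eta\le\varphi\le 1$ and $\max\varphi\ge 1-\eta$. Truncating $\varphi+\eta$ to $[0,1]$, we get a nonnegative function of norm one within $3\eta$ of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{s:1}]
We may assume that $\|f\|\le\|Tf\|\le D\|f\|$ for all $f$, where $D$ is the distortion. We treat each $C(K_i)$ as a subspace of $C(K)$. Fix $\eta>0$.

For $1\le i\le d$, Lemma \ref{s:4} applied to $T|C(K_i)$ gives a number $R_i$ and a sequence $(v^i_l)_l$. Let $(v^0_l)_l$ be a sequence of disjointly supported nonnegative norm-one functions on the infinite space $K_0$. It also satisfies $(*)$, with any $R_0\ge 1/\eta$.

Apply Lemma \ref{t:4} to the $d+1$ sequences $(Tv^i_l)_l$, with $\eps=\eta$ and $r=1+\max_iR_i$. Let $\varphi_i$ be the function from $(*)$ formed with the first $R_i+1$ elements of $A_i$, and take $\psi_i\in C(K_i)$ such that $\psi_i\ge 0$, $\|\psi_i\|=1$ and $\|\psi_i-\varphi_i\|\le 3\eta$. For every $z\in Z$ there is $i$ such that $|T\varphi_i(z)|\le 3\eta$. Writing $\delta=3\eta(D+1)$, we obtain
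\[(**)\quad\mbox{for every } z\in Z\mbox{ there is } i\le d\mbox{ such that } |T\psi_i(z)|\le\delta.\]

Let $h=\min(\psi_0,\ldots,\psi_d)\in C(K)$. As the functions $\psi_i$ depend on different coordinates, $\max h=1$.

If $T$ were positive, we would have $0\le Th\le T\psi_i$ for every $i$. Then $(**)$ would give $1\le\|Th\|\le\delta$, which fails for small $\eta$.

Finally, for every $i$ we have $0\le\psi_i-h\le 1$, so $\|1+2h-2\psi_i\|\le 1$. By $(**)$,
\[3=\|1+2h\|\le\|T(1+2h)\|\le D+2\delta.\]
Since $\eta$ was arbitrary, $D\ge 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{i:2}]
If at most $s$ factors of $K$ are metrizable, then we can choose $d$ nonmetrizable factors $K_1,\ldots,K_d$. The product $K_0$ of the remaining ones is infinite. As $\fd(L)\le d$, this contradicts Theorem \ref{s:1}.
\end{proof}

\begin{remark}\label{s:5}
The constant $3$ is attained for arbitrary compact lines $K_1,\ldots,K_d$ and $K_0=[0,\omega]$. Let $Y=C(K_1\times\dots\times K_d)$, so that $C(K)$ is the space $c(Y)$ of convergent sequences in $Y$. Let $L_1$ be the compact line made of $\omega$ consecutive copies of $K_1$ followed by a last point. Then $c_0(Y)$ is isometric to a subspace of $C(L_1\times K_2\times\dots\times K_d)$. The classical map (cf.\ \cite{Cam})
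\[T:c(Y)\to c_0(Y),\quad T(y_1,y_2,\ldots)=(2y,y_1-y,y_2-y,\ldots),\quad y=\lim_ny_n,\]
satisfies $\frac23\|x\|\le\|Tx\|\le 2\|x\|$ for all $x\in c(Y)$.
\end{remark}

\section{Free dimension and arbitrary embeddings}\label{a}

Nonmetrizability of the factors does not by itself exclude embeddings of large distortion. If $A$ is the one-point compactification of a discrete set of size $\omega_1$, then every $C(A^n)$ is isomorphic to $c_0(\omega_1)$, and so embeds into $C([0,\omega_1])$. We shall use two stronger conditions. As usual, $X^{(n)}$ denotes the $n$-th Cantor--Bendixson derivative of $X$.

\begin{definition}\label{a:1}
Let $X$ be a compactum. Put $X^{[0]}=X$, and let $X^{[n+1]}$ be the closed set of those points of $X^{[n]}$ that have no metrizable neighborhood in $X^{[n]}$.

We say that $X$ is {\em long} if there are continuous functions $w_\alpha:X\to[0,1]$, $\alpha<\omega_1$, such that $w_\alpha\le w_\beta$ and $\|w_\beta-w_\alpha\|=1$ whenever $\alpha<\beta$.
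\end{definition}

\begin{theorem}\label{a:2}
Let $N\ge 1$ and let $K=K_0\times K_1\times\dots\times K_d$ be a product of compacta. Suppose that $K_0^{(N)}\ne\emptyset$ and that, for $1\le i\le d$, the space $K_i$ is long or satisfies $K_i^{[N]}\ne\emptyset$. If $\fd(Z)\le d$, then every isomorphic embedding $C(K)\to C(Z)$ has distortion at least $N+1$.
\end{theorem}

Let $(X_n)_n$ be one of the sequences $(X^{(n)})_n$ and $(X^{[n]})_n$. A {\em bump of level $n$} is a continuous function $X\to[0,1]$ which equals $1$ on a neighborhood of some point of $X_n$. We say that a sequence of continuous functions $f_l:X\to[0,1]$ {\em splits} a bump $g$ of level $n+1$ if for all $l<j$ there is a bump $h_{l,j}$ of level $n$ such that
\begin{equation}\label{split}
|f_j-f_l-h_{l,j}|\le g-h_{l,j}.
\end{equation}
In particular, $h_{l,j}\le g$.

\begin{lemma}\label{a:3}
Let $g$ be a bump of level $n+1$.
\begin{enumerate}[(a)]
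\item If the levels refer to $(X^{(n)})_n$, then some sequence splits $g$.
\item If the levels refer to $(X^{[n]})_n$, then for every function $c:C(X)\to\en$ there is a sequence which splits $g$ and on which $c$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the interior of $\{g=1\}$.

(a) The set $V\cap X^{(n)}$ is infinite, so there are pairwise disjoint open sets $V_l\sub V$ meeting $X^{(n)}$. Let $f_l$ be a bump of level $n$ vanishing outside $V_l$, and put $h_{l,j}=f_j$.

(b) The set $V\cap X^{[n]}$ contains a nonmetrizable compact set $F$. No countable family of continuous functions separates the points of $F$. We can therefore choose, by recursion on $\alpha<\omega_1$, points $x^0_\alpha,x^1_\alpha\in F$ and continuous $a_\alpha:X\to[0,1]$ such that
\[a_\alpha(x^0_\alpha)=0,\quad a_\alpha(x^1_\alpha)=1,\quad a_\beta(x^0_\alpha)=a_\beta(x^1_\alpha)\mbox{ for }\beta<\alpha.\]
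Let $\Phi:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,2/3]$ and to $1$ on $[3/4,1]$. Put $f^0_\alpha=g\cdot\Phi(1-a_\alpha)$ and $f^1_\alpha=g\cdot\Phi(a_\alpha)$.

The pair $(c(f^0_\alpha),c(f^1_\alpha))$ is constant on an uncountable set of indices. By the Ramsey theorem, this set contains $\alpha_1<\alpha_2<\ldots$ such that the numbers $a_{\alpha_l}(x^0_{\alpha_j})$, $l<j$, are either all $\le 1/2$ or all $>1/2$. Set $\tau=1$ in the first case and $\tau=0$ in the second, and let $f_l=f^\tau_{\alpha_l}$.

For $l<j$ we have $f_j=g=1$ and $f_l=0$ on a neighborhood $W$ of $x^\tau_{\alpha_j}$. Let $h_{l,j}$ be a bump of level $n$ vanishing outside $W$. On $W$ both sides of \eqref{split} are equal. Outside $W$ the inequality holds because $0\le f_l,f_j\le g$.
\end{proof}

Part (b) cannot be iterated in a space such as $[0,\omega_1]$, whose bounded subsets are countable. For long factors we shall instead prepare in advance a chain of averages of the functions $w_\alpha$. The point is that two averages with interlacing indices are close in norm.

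\begin{proof}[Proof of Theorem \ref{a:2}]
Let $T:C(K)\to C(Z)$ satisfy $\|f\|\le\|Tf\|\le D\|f\|$. We may assume that, for some $0\le q\le d$, we have $K_i^{[N]}\ne\emptyset$ for $1\le i\le q$, while for $i>q$ the space $K_i$ is long, as witnessed by $(w^i_\alpha)_{\alpha<\omega_1}$. Levels of bumps refer to $(K_0^{(n)})_n$ on $K_0$ and to $(K_i^{[n]})_n$ on $K_i$ for $1\le i\le q$. Write $K'=K_0\times\dots\times K_q$, and use $\otimes$ for products of functions of separate variables. Fix $\eps>0$ and an integer $R\ge 2dD/\eps$.

\medskip
{\em Step 1: counting functions.} For $e\in C(K')$ and countable ordinals $\alpha_{q+1},\ldots,\alpha_d$ put
\[c_d(e,\alpha_{q+1},\ldots,\alpha_d)=\chi_\eps\big(T(e\otimes w^{q+1}_{\alpha_{q+1}}\otimes\dots\otimes w^d_{\alpha_d})\big).\]
For $i=d,d-1,\ldots,q+1$, let $c_{i-1}(e,\alpha_{q+1},\ldots,\alpha_{i-1})$ be the least natural number for which the equality
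\begin{equation}\label{typical}
c_i(e,\alpha_{q+1},\ldots,\alpha_{i-1},\alpha)=c_{i-1}(e,\alpha_{q+1},\ldots,\alpha_{i-1})
\end{equation}
holds for uncountably many $\alpha$. We end with a function $c_q:C(K')\to\en$.

\medskip
{\em Step 2: the factors $K_0,\ldots,K_q$.} Consider $n<N$ and a tuple $(g^0,\ldots,g^q)$ of bumps of level $n+1$ on these factors. Using Lemma \ref{a:3}, fix for each $i\le q$ a sequence $(f^i_l)_l$ splitting $g^i$, together with the bumps $h^i_{l,j}$, so that for $1\le i\le q$ the number
\[c_q(g^0\otimes\dots\otimes g^{i-1}\otimes f^i_l\otimes g^{i+1}\otimes\dots\otimes g^q)\]
does not depend on $l$. Call the tuples $(h^0_{l_0,j_0},\ldots,h^q_{l_q,j_q})$, of level $n$, the {\em successors} of the given tuple.

Starting from $(1,\ldots,1)$ at level $N$ and passing to successors, we reach only countably many tuples. Let $E$ consist of the products $g^0\otimes\dots\otimes g^q$ of these tuples, and of the products obtained from them by replacing one factor $g^i$ by a term of its splitting sequence. Then $E$ is a countable subset of the unit ball of $C(K')$.

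\medskip
{\em Step 3: the long factors.} For $i=q+1,\ldots,d$ in turn, choose nonempty countable sets $G^i_{\xi,s}\sub\omega_1$, indexed by ordinals $\xi\le\omega^N$ and $s\in\{1,\ldots,R\}$, so that
\begin{enumerate}[(i)]
\item $G^i_{\xi,s}<G^i_{\zeta,t}$ whenever $(\xi,s)$ precedes $(\zeta,t)$ lexicographically;
\item if $e\in E$ and $\alpha_j\in\bigcup_{\zeta,t}G^j_{\zeta,t}$ for $q<j<i$, then every $G^i_{\xi,s}$ contains an ordinal $\alpha$ satisfying \eqref{typical}.
\end{enumerate}
This can be done by recursion on $(\xi,s)$, because (ii) imposes countably many requirements on each set and each of them is met by arbitrarily large $\alpha<\omega_1$. Define
\[\rho^i_\xi=\frac1R\sum_{s=1}^Rw^i_{\min G^i_{\xi,s}}.\]
For $\xi<\zeta$ we have $\rho^i_\zeta-\rho^i_\xi\ge w^i_\beta-w^i_\alpha$, where $\alpha=\min G^i_{\xi,R}<\beta=\min G^i_{\zeta,1}$. Hence $\rho^i_\zeta-\rho^i_\xi$ is nonnegative and has norm one. Moreover, for any $\beta_s\in G^i_{\xi,s}$, monotonicity and (i) give, by telescoping,
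\begin{equation}\label{interlace}
0\le\frac1R\sum_{s=1}^Rw^i_{\beta_s}-\rho^i_\xi\le\frac1R.
\end{equation}

We claim that for all $e\in E$ and $\xi_{q+1},\ldots,\xi_d\le\omega^N$,
\begin{equation}\label{uniform}
\chi_{2\eps}\big(T(e\otimes\rho^{q+1}_{\xi_{q+1}}\otimes\dots\otimes\rho^d_{\xi_d})\big)\le R^dc_q(e).
\end{equation}
To see this, we replace the factors $\rho^i_{\xi_i}$ one at a time, for $i=q+1,\ldots,d$. Before treating the $i$-th factor we have an average of functions
\[e\otimes w^{q+1}_{\alpha_{q+1}}\otimes\dots\otimes w^{i-1}_{\alpha_{i-1}}\otimes\rho^i_{\xi_i}\otimes\dots\otimes\rho^d_{\xi_d},\]
where the $\alpha_j$ are as in (ii) and $c_{i-1}(e,\alpha_{q+1},\ldots,\alpha_{i-1})=c_q(e)$. For each of these functions separately, pick $\beta_s\in G^i_{\xi_i,s}$ satisfying \eqref{typical} and replace $\rho^i_{\xi_i}$ by $\frac1R\sum_sw^i_{\beta_s}$. By \eqref{interlace}, the whole average changes by at most $1/R$. In the end we have an average of $R^{d-q}$ functions $f$ with $\chi_\eps(Tf)=c_q(e)$. After applying $T$, the total error is at most $dD/R\le\eps/2$, so \eqref{uniform} follows from Lemma \ref{t:3}(b).

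For $i>q$, by a bump of level $n$ on $K_i$ we shall mean a function $\rho^i_\zeta-\rho^i_\xi$ with $\xi+\omega^n\le\zeta\le\omega^N$. Such a bump of level $n+1$ is split, in the sense of \eqref{split}, by
\[f^i_l=\rho^i_{\xi+\omega^n\cdot l},\quad\mbox{with}\quad h^i_{l,j}=f^i_j-f^i_l.\]

\medskip
{\em Step 4: nested bumps.} Put $\delta=3\cdot2^{d+1}\eps$. For $z\in Z$ let $\mu_z$ be the measure on $K$ representing the functional $f\mapsto Tf(z)$, so that $\|\mu_z\|\le D$. We construct functions $g_0\ge g_1\ge\ldots\ge g_N$ on $K$, where $g_t$ is a product of $d+1$ bumps of level $N-t$, such that
\begin{equation}\label{step}
|\mu_z(g_{t+1})|\le|\mu_z|(g_t-g_{t+1})+\delta\quad\mbox{for all } z\in Z\mbox{ and } t<N.
\end{equation}
The factors of $g_0$ are $1$ for $i\le q$ and $\rho^i_{\omega^N}-\rho^i_0$ for $i>q$. The first $q+1$ factors of each $g_t$ will form one of the tuples reached in Step 2.

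Given $g_t=g^0\otimes\dots\otimes g^d$, take the splitting sequences $(f^i_l)_l$ from Steps 2 and 3, and let
\[u^i_l=T(g^0\otimes\dots\otimes g^{i-1}\otimes f^i_l\otimes g^{i+1}\otimes\dots\otimes g^d).\]
For fixed $i\ge 1$, each $u^i_l$ is a sum, with signs, of at most $2^d$ functions of the form appearing in \eqref{uniform}, where $e\in E$ and $c_q(e)$ does not depend on $l$. By Lemma \ref{t:3}(b), the sequence $(u^i_l)_l$ is $2^{d+1}\eps$-tame. Lemma \ref{t:4} now gives pairs $l_i<j_i$, $i=0,\ldots,d$, such that for every $z\in Z$ there is $i$ with
\[|u^i_{j_i}(z)-u^i_{l_i}(z)|\le\delta.\]
Put $h^i=h^i_{l_i,j_i}$ and $g_{t+1}=h^0\otimes\dots\otimes h^d$.

To check \eqref{step}, fix $z$ and take such an $i$. Let $\Delta=f^i_{j_i}-f^i_{l_i}$, and let $g'$ and $h'$ be the products of the factors of $g_t$ and $g_{t+1}$ other than the $i$-th. Then $|\mu_z(\Delta\otimes g')|\le\delta$, and by \eqref{split}
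\[|\Delta\otimes g'-g_{t+1}|\le|\Delta-h^i|\otimes g'+h^i\otimes(g'-h')\le g_t-g_{t+1}.\]
Integrating with respect to $|\mu_z|$, we get \eqref{step}.

Finally, let $g=g_1+\ldots+g_{N-1}+2g_N$. At a point where $g_N=1$ all the functions $g_t$ equal $1$, so $\|g\|=N+1$. Adding the inequalities \eqref{step} and $|\mu_z(g_N)|\le|\mu_z|(g_N)$, we obtain
\[|Tg(z)|\le|\mu_z|(g_0)+N\delta\le D+N\delta\quad\mbox{for every } z\in Z.\]
Thus $N+1\le D+N\delta$. As $\eps$ was arbitrary, $D\ge N+1$.
\end{proof}

\begin{corollary}\label{a:4}
Let $K_0$ be a compactum of infinite height. Suppose that each of the compacta $K_1,\ldots,K_d$ is long or satisfies $K_i^{[n]}\ne\emptyset$ for all $n$. If $C(K_0\times K_1\times\dots\times K_d)$ embeds isomorphically into $C(Z')$ for a compactum $Z'$, then $\fd(Z')\le d$ fails.
\end{corollary}

\section{Compact lines and Boolean algebras}\label{l}

It remains to identify spaces to which Corollary \ref{a:4} applies.

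\begin{lemma}\label{l:1}
Let $X$ be a nonmetrizable compactum.
\begin{enumerate}[(a)]
\item If $X$ is a compact line which is not first countable, then $X$ is long.
\item If $X$ is a first countable compact line, or is perfectly normal, or is homogeneous, then $X^{[n]}\ne\emptyset$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reversing the order if necessary, we find a strictly increasing sequence $(x_\alpha)_{\alpha<\omega_1}$ in $X$. Take continuous $w_\alpha:X\to[0,1]$ with $w_\alpha(x)=1$ for $x\le x_\alpha$ and $w_\alpha(x)=0$ for $x\ge x_{\alpha+1}$. If $\alpha<\beta$, then $w_\alpha\le w_\beta$ and the two functions differ by $1$ at $x_\beta$.

(b) A compactum with a countable network is metrizable, and a $\sigma$-compact locally metrizable space has a countable network. Hence it is impossible that $F=X^{[1]}$ is metrizable and, at the same time, $X\setminus F$ is $\sigma$-compact.

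In particular $F\ne\emptyset$, so $F=X$ in the homogeneous case. If $X$ is perfectly normal, then $X\setminus F$ is $\sigma$-compact, so $F$ is not metrizable.

Let $X$ be a first countable compact line and suppose that $F$ is metrizable. Then $F$ has countably many clopen sets, and hence countably many pairs of consecutive points. Therefore $X\setminus F$ is a countable union of open intervals. Each of them is a closed set with at most two points removed, so it is $\sigma$-compact by first countability. This is a contradiction, and again $F$ is not metrizable.

Both perfect normality and being a first countable compact line pass to closed subspaces, so the assertion follows by induction.
\end{proof}

Theorem \ref{i:3} is now immediate from Corollary \ref{a:4} and Lemma \ref{l:1}. The first assertion of the next corollary was proved by Michalak \cite{Mic} for separable lines and, in the scalar case, by Korpalski \cite{Kor} for lines of uncountable character.

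\begin{corollary}\label{l:2}
Let $K$ be a product of $n$ nonmetrizable compact lines, let $L$ be a product of $k<n$ compact lines, and let $Y$ be a separable Banach space. Then $C(K)$ does not embed isomorphically into $C(L,Y)$.

Consequently, if two finite products of compact lines have isomorphic spaces of continuous functions, then they have the same number of nonmetrizable factors.
\end{corollary}

\begin{proof}
Since $Y$ embeds into $C(2^\omega)$, an embedding of $C(K)$ into $C(L,Y)$ gives one into $C(L\times2^\omega)$. Applying it pointwise, we embed $C(2^\omega\times K)=C(2^\omega,C(K))$ into $C(2^\omega\times L\times2^\omega)$. The space $2^\omega\times L\times2^\omega$ is homeomorphic to $L\times2^\omega$, which is a product of $k+1\le n$ compact lines. Adding one-point factors if needed, we contradict Theorem \ref{i:3} with $d=n$ and $K_0=2^\omega$.

For the second assertion, apply the first one to the nonmetrizable factors of the two products, taking $Y=C(M)$, where $M$ is the product of the metrizable factors on the side with fewer nonmetrizable ones.
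\end{proof}

We can also say exactly how many lines are needed.

\begin{corollary}\label{l:3}
Let $K$ be a product of $d\ge1$ nonmetrizable compact lines and let $M$ be a nonempty metrizable compactum. The least $k$ such that $C(M\times K)$ embeds isomorphically into $C(L)$, for some product $L$ of $k$ compact lines, equals $d+1$ if $M$ has infinite height and equals $d$ otherwise.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem \ref{i:3} and Corollary \ref{l:2}. As $M$ is a continuous image of $2^\omega$, we always have $k\le d+1$. If $M$ does not have infinite height, then $C(M)$ is finite-dimensional or isomorphic to $c_0$, see \cite{BP}. Hence $C(M\times K)=C(K,C(M))$ embeds into $C(K,c_0)=c_0(C(K))$, and $d$ lines suffice by Remark \ref{s:5}.
\end{proof}

Finally, write $K_\fA$ for the Stone space of a Boolean algebra $\fA$. It is shown in \cite[Section 4]{MCP} that $\fd(K_\fB)\le d$ if $\fB$ has a set of generators containing no $d+1$ independent elements, and that $\fd(K_\fB)\le1$ if $\fB$ is an initial chain algebra. The Stone space of an uncountable interval algebra is a nonmetrizable compact line, and that of an algebra which is not superatomic has infinite height. Corollary \ref{a:4} therefore gives the following.

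\begin{corollary}\label{l:4}
Let $\fA$ be the free product of $d\ge 1$ uncountable interval algebras and one algebra which is not superatomic. Suppose that $\fB$ is generated by a set with no $d+1$ independent elements, or that $d=1$ and $\fB$ is an initial chain algebra. Then $C(K_\fA)$ is not isomorphic to a subspace of $C(K_\fB)$.
\end{corollary}

\end{document}
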